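# A short computation of the constants relating the Dirac index to associated cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehdi, Pandžić, Vogan and Zierau computed, for the classical groups, the integers that express the Dirac index polynomial in terms of multiplicities in the associated cycle. We give a short proof of the whole table, using only Weyl's denominator formula and basic facts about root systems. Each constant is a sum of rational functions over a Weyl group orbit. At a suitable point the nonzero terms of this sum are all equal, and we count them. The computation also corrects a sign for $SO_e(2p,2q)$ and $SO_e(2p,2q+1)$ when $p$ is even.

## 1. Introduction

Let $G_{\mathbb R}$ be a simple real linear group whose maximal compact subgroup $K_{\mathbb R}$ has the same rank. Suppose that the Weyl group representation generated by the Weyl dimension polynomial $P_K$ corresponds to a nilpotent orbit $\mathcal O^{\mathbb C}$ under the Springer correspondence. It was conjectured in [5] and proved in [6] that there are integers $c_i$ such that

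$$DI_p(X)=\sum_i c_i\,m_i(X)$$

for every Harish-Chandra module $X$ whose annihilator has associated variety $\overline{\mathcal O^{\mathbb C}}$. Here $DI_p(X)$ is the Dirac index polynomial, and $m_i(X)$ is the multiplicity polynomial of the real form $\mathcal O_i$ of $\mathcal O^{\mathbb C}$ in the associated cycle. The main result of [7] is the evaluation of the $c_i$ for the classical groups.

### Definition of the constants

Let $\Delta=\Delta_c\sqcup\Delta_n$ be the roots of a compact Cartan subalgebra, divided into compact and noncompact roots. We regard them as linear forms on a Euclidean space $V\cong V^*$, with the standard coordinates and the standard positive system $\Delta^+$. For $SU(p,q)$ we take $V=\mathbb R^{p+q}$. Write $\rho(A)$ for half the sum of a set $A$ of roots.

Let $h\in V$ be the $\Delta_c^+$-dominant neutral element of a normal $\mathfrak{sl}_2$-triple for $\mathcal O_i$. Put

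$$\Delta_M=\{\alpha\in\Delta_c:\alpha(h)=0\},\qquad N=\#\{\alpha\in\Delta^+:\alpha(h)>0\},$$

$$S_0=\{\beta\in\Delta_n^+:\beta(h)=0\},\qquad S_1=\{\beta\in\Delta_n:\beta(h)=1\}.$$

For a root subsystem $\Phi$, let $W_\Phi$ be its Weyl group and let $\Phi^+=\Phi\cap\Delta^+$. Set

$$\pi_\Phi=\prod_{\alpha\in\Phi^+}\alpha,\qquad P_\Phi(\lambda)=\frac{\pi_\Phi(\lambda)}{\pi_\Phi(\rho(\Phi^+))}.$$

We use the subscripts $K$ and $M$ for $\Phi=\Delta_c$ and $\Phi=\Delta_M$. (The group $M$ is called $L\cap K$ in [7].) The constant $c_i=c(h)$ is defined in [7, (3.2)] by the polynomial identity

$$(-1)^N\sum_{A\subseteq S_0,\ C\subseteq S_1}(-1)^{|A|+|C|}\,P_K\bigl(\lambda-\rho(S_0)+2\rho(A)-2\rho(C)\bigr)=c(h)\,P_M(\lambda).\tag{1}$$

### The result

The groups and elements $h$ that occur are listed below. The list comes from the standard classification of nilpotent orbits; see [3] and [7, §2]. Exponents inside a vector denote repeated entries.

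For $SO_e(2p,2q)$ and $SO_e(2p,2q+1)$ put

$$h_1=(2,1^{p-1}\mid 1^{p-1},0^{q-p+1}),\qquad h_3=(1^{p-1},0\mid 2,1^{p-1},0^{q-p}),$$

where $h_3$ requires $q\ge p$. Obtain $h_2$ from $h_1$ by negating the $p$-th coordinate. For $SO_e(2p,2p)$, obtain $h_4$ from $h_3$ by negating the last coordinate.

**Theorem.** *Identity (1) holds with the following constants.*

**(a)** *For $SU(p,q)$, $q\ge p\ge1$, and $h=(1^k,(-1)^{p-k}\mid 1^{p-k},0^{q-p},(-1)^k)$ with $0\le k\le p$,*

$$c(h)=(-1)^{k(p+q-k)}\binom pk.$$

**(b)** *For $Sp(2n,\mathbb R)$ and $h=(1^k,(-1)^{n-k})$ with $0\le k\le n$, we have $c(h)=0$ if $n$ is even and $k$ is odd. Otherwise*

$$c(h)=(-1)^{\lceil k/2\rceil}\binom{\lfloor n/2\rfloor}{\lfloor k/2\rfloor}.$$

**(c)** *For $SO^*(2n)$ and even $k$ with $0\le k\le n$, let $h=(1^k,(-1)^{n-k})$ if $n$ is even, and $h=(1^k,0,(-1)^{n-1-k})$ if $n$ is odd. Then*

$$c(h)=(-1)^{k/2}\binom{\lfloor n/2\rfloor}{k/2}.$$

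**(d)** *For $SO_e(2p,2q+1)$, $q\ge p-1\ge0$,*

$$c(h_1)=-c(h_2)=(-1)^{\lceil p/2\rceil}2^{2p-2},\qquad c(h_3)=0.$$

**(e)** *For $SO_e(2p,2q)$, $q\ge p\ge1$,*

$$\begin{aligned}
c(h_1)=c(h_2)&=(-1)^{\lfloor p/2\rfloor}2^{2p-2},\\
c(h_3)&=(-1)^{\lceil p/2\rceil}2^{2p-1}&&\text{if }q>p,\\
c(h_3)=c(h_4)&=(-1)^{\lceil p/2\rceil}2^{2p-2}&&\text{if }q=p.
\end{aligned}$$

These are the values in the arXiv version of [7], except that the nonzero entries of (d) and (e) have the opposite sign there when $p$ is even. Section 6 locates the omitted factor and checks the smallest case directly.

### Previous work and what is new

The existence of the constants and part (a) are proved in [6], which also treats the exceptional groups by computer. Parts (b)–(e) are due to [7], up to the sign just mentioned. The method there is to choose a special $\lambda$ in each case and determine which pairs $(A,C)$ contribute to (1). This takes six separate inductions, followed by evaluations of dimension polynomials and permutation signs. I know of no other proof of the table.

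What is new here is the proof, together with the sign correction. We eliminate $\lambda$, $A$ and $C$ for all groups at once, leaving a sum over the orbit $W_Kh$. We then evaluate this sum at a point where many noncompact roots vanish but no compact root does. The proof needs no induction and uses no result of [6] or [7], not even the existence of $c(h)$.

The orbit sum is suggested by the fixed point formula of Atiyah–Bott and Berline–Vergne [1, 2] and by Rossmann's equivariant multiplicities [8]. Specializing variables to kill terms of such a sum is a familiar device. The sum in Section 4 can also be obtained from Macdonald's identity [4, III (1.4)]. None of these results is needed below.

## 2. One formula for all the constants

Let $\pi_n=\prod_{\beta\in\Delta_n^+}\beta$. For $u\in V$ on which all roots take integer values, put

$$\nu(u)=\#\{\beta\in\Delta_n^+:\beta(u)\ge2\},$$

and define a homogeneous rational function on $V$ by

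$$R_u=(-1)^{\nu(u)}\,\frac{\displaystyle\prod_{\beta\in\Delta_n^+,\ |\beta(u)|\le1}\beta}{\displaystyle\prod_{\alpha\in\Delta_c,\ \alpha(u)>0}\alpha}
=\frac{\pi_n}{\displaystyle\prod_{\alpha\in\Delta_c,\ \alpha(u)>0}\alpha\ \prod_{\beta\in\Delta_n,\ \beta(u)\le-2}\beta}.\tag{2}$$

If an isometry $s$ preserves $\Delta_c$ and $\Delta_n$, then $\pi_n(sz)=\chi(s)\pi_n(z)$ for a sign $\chi(s)$. The second expression in (2) gives

$$R_{su}(sz)=\chi(s)\,R_u(z).\tag{3}$$

For $s\in W_K$ we have $\chi(s)=1$, because $\pi_n=\pi_\Delta/\pi_K$ is a quotient of two $W_K$-skew polynomials.

Call $z\in V$ *regular* if no compact root vanishes at $z$.

**Lemma.** *Suppose that $h$ is $\Delta_c^+$-dominant, that all roots take integer values on $h$, and that $R_h$ has degree $0$. Then (1) holds, and for every regular $z$,*

$$c(h)=\sum_{u\in W_Kh}R_u(z).\tag{4}$$

*Proof.* Write $e^\lambda$ for the function $z\mapsto e^{\langle\lambda,z\rangle}$. We use Weyl's expansion at $z=0$:

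$$\sum_{w\in W_\Phi}\operatorname{sgn}(w)\,e^{w\lambda}=P_\Phi(\lambda)\,\pi_\Phi+\text{terms of higher degree}.\tag{5}$$

To recall why it holds, note that the component of degree $j$ in $z$ also has degree $j$ in $\lambda$, and is skew in each. It is therefore divisible by $\pi_\Phi(\lambda)\pi_\Phi(z)$. This gives (5) up to a constant factor. The denominator formula, which is the case $\lambda=\rho(\Phi^+)$, shows that the factor is $1$.

Now put

$$D=(-1)^N\prod_{\beta\in S_0}\bigl(e^{-\beta/2}-e^{\beta/2}\bigr)\prod_{\beta\in S_1}\bigl(1-e^{-\beta}\bigr).$$

This function is $W_M$-invariant. Indeed, $W_M$ permutes $S_1$. The first product is, up to sign, the quotient of the Weyl denominators of $\{\alpha\in\Delta:\alpha(h)=0\}$ and $\Delta_M$, and both are $W_M$-skew.

Let $n_j=\#\{\beta\in\Delta_n^+:\beta(h)=j\}$ and $d=|\Delta_c^+|-|\Delta_M^+|$. Since $h$ is dominant, the denominator of the first expression in (2) is $\pi_K/\pi_M$, and $N=d+n_1+\nu(h)$. The degree hypothesis says that $d=n_{-1}+n_0+n_1$. Hence $N+n_0+n_{-1}=2d+\nu(h)$, and the lowest term of $D$ is

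$$(-1)^{N+n_0+n_{-1}}\prod_{\beta\in\Delta_n^+,\ |\beta(h)|\le1}\beta\;=\;R_h\,\frac{\pi_K}{\pi_M}.\tag{6}$$

By the invariance of $D$,

$$\sum_{w\in W_K}\operatorname{sgn}(w)\,w(e^\lambda D)=\sum_{w\in W_K/W_M}\operatorname{sgn}(w)\,w\Bigl(D\sum_{\tau\in W_M}\operatorname{sgn}(\tau)\,e^{\tau\lambda}\Bigr).$$

Compare the components of degree $|\Delta_c^+|$ in $z$. On the left, expand $D$ into exponentials and apply (5) for $K$. The result is $\pi_K$ times the left side of (1). On the right, (5) for $M$, together with (6) and (3), gives

$$P_M(\lambda)\sum_{w\in W_K/W_M}\operatorname{sgn}(w)\,w(R_h\pi_K)=\pi_K\,P_M(\lambda)\sum_{w\in W_K/W_M}R_{wh}.$$

The stabilizer of $h$ in $W_K$ is $W_M$. So the left side of (1) equals $P_M(\lambda)\sum_{u\in W_Kh}R_u(z)$ for every regular $z$. ∎

Every $h$ in the theorem is dominant, and the roots take integer values on it. By (3), the degree hypothesis can be checked at any one point of $W_Kh$. It will be visible in the formulas below.

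To evaluate (4) we use the following consequence of (2), valid for regular $z$:

> $R_u(z)\ne0$ if and only if $|\beta(u)|\ge2$ for every noncompact root $\beta$ that vanishes at $z$.

We say that such a $u$ *survives*.

## 3. The groups $SU(p,q)$

Use coordinates $(x_1,\dots,x_p\mid y_1,\dots,y_q)$. The positive noncompact roots are the $x_i-y_j$, and $W_K$ permutes the coordinates within each block. Take a regular point $z$ with $y_i=x_i$ for $i\le p$.

An element $u=(a\mid b)$ of $W_Kh$ survives exactly when $|a_i-b_i|\ge2$ for all $i\le p$. This means that $u=(a\mid -a,0^{q-p})$, so there are $\binom pk$ survivors. For each of them $\nu(u)=k^2$, and

$$R_u=(-1)^{k^2}\prod_{\substack{i,j\le p\\ a_i>a_j}}\frac{(x_i-y_j)(x_j-y_i)}{(x_i-x_j)(y_j-y_i)}\ \prod_{i\le p<j}\frac{x_i-y_j}{-a_i(y_i-y_j)}.$$

This has degree $0$. Its value at $z$ is $(-1)^{k^2+k(q-p)}=(-1)^{k(p+q-k)}$, which proves (a).

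## 4. The groups $Sp(2n,\mathbb R)$ and $SO^*(2n)$

Here $W_K$ permutes the coordinates $x_1,\dots,x_n$. The positive noncompact roots are the $x_i+x_j$, with $i\le j$ for $Sp(2n,\mathbb R)$ and $i<j$ for $SO^*(2n)$. For $u\in W_Kh$, such a root satisfies $|u_i+u_j|\le1$ exactly when $u_i\ne u_j$. Thus

$$R_u=(-1)^\nu\prod_{u_i>u_j}\frac{x_i+x_j}{x_i-x_j},\qquad
\nu=\begin{cases}k(k+1)/2&\text{for }Sp(2n,\mathbb R),\\ k(k-1)/2&\text{for }SO^*(2n).\end{cases}$$

This has degree $0$. Let $r=\lfloor n/2\rfloor$ and take

$$z=(1,-1,2,-2,\dots,r,-r),$$

with a final $0$ appended if $n$ is odd. Then $u$ survives exactly when $u_{2i-1}=u_{2i}$ for all $i\le r$. For a survivor the factors of the product cancel in pairs, because

$$\frac{t+s}{t-s}\cdot\frac{-t+s}{-t-s}=1.$$

So every survivor contributes $(-1)^\nu$.

If $n$ is even and $k$ is odd, there are no survivors. Otherwise a survivor is specified by choosing which $\lfloor k/2\rfloor$ of the $r$ pairs equal $(1,1)$. The other pairs equal $(-1,-1)$, and the unpaired entry, if there is one, is forced. Hence

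$$c(h)=(-1)^\nu\binom r{\lfloor k/2\rfloor}.$$

Since $k(k+1)/2\equiv\lceil k/2\rceil$ and $k(k-1)/2\equiv\lfloor k/2\rfloor\pmod 2$, this proves (b) and (c).

## 5. The groups $SO_e(2p,2q+\delta)$, $\delta\in\{0,1\}$

Use coordinates $(x_1,\dots,x_p\mid y_1,\dots,y_q)$ and put $m=p-1$. The positive compact roots are $x_i\pm x_j$ and $y_i\pm y_j$ for $i<j$, together with the $y_j$ if $\delta=1$. The positive noncompact roots are the $x_i\pm y_j$, together with the $x_i$ if $\delta=1$.

Let $Z$ be the set of regular points satisfying

$$y_i=-x_i\quad(i\le m),\qquad x_p=0,\qquad\text{and also }y_p=0\text{ if }\delta=0.$$

These equations force no compact root to vanish, so $Z$ is nonempty.

**The survivors.** An element $u=(a\mid b)$ of any of the orbits $W_Kh_i$ has one entry $\pm2$, exactly $m$ entries $\pm1$ in each block, and zeros elsewhere. Suppose that it survives at a point of $Z$.

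- If $\delta=1$, the root $x_p$ forces $a_p=\pm2$.
- If $\delta=0$, the roots $x_p\pm y_p$ force $(a_p,b_p)=(\pm2,0)$ or $(0,\pm2)$.

The entry $\pm2$ is now placed, so the roots $x_i+y_i$ force $a_i=b_i=\pm1$ for $i\le m$. All remaining entries are zero.

Put

$$v=(1^m,2\mid 1^m,0^{q-m})\in W_Kh_1,\qquad v'=(1^m,0\mid 1^m,2,0^{q-p})\in W_Kh_3,$$

where $v'$ is defined when $q\ge p$. For $\epsilon\in\{\pm1\}^p$, let $s_\epsilon$ multiply both $x_i$ and $y_i$ by $\epsilon_i$ for $i\le p$, ignoring $y_p$ if $q=p-1$. We have shown that every survivor is one of the $2^p$ points $s_\epsilon v$ or, only when $\delta=0$, one of the $2^p$ points $s_\epsilon v'$.

**Their values.** The number $\nu(v)$ counts the roots $x_i+y_j$ with $i\le p$ and $j\le m$, the roots $x_p\pm y_j$ with $j>m$, and $x_p$ if $\delta=1$. The number $\nu(v')$ counts the roots $x_i+y_j$ with $i\le m$ and $j\le p$, and the root $x_p+y_p$. Since $pm$ is even, $\nu(v)\equiv\delta$ and $\nu(v')\equiv1\pmod2$.

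Set

$$E=\frac{\prod_{i,j\le m}(x_i-y_j)}{\prod_{i<j\le m}(x_i+x_j)(y_i+y_j)},\qquad f_r(t)=t^\delta\prod_{r<j\le q}(t^2-y_j^2).$$

Then definition (2) reads

$$R_v=(-1)^\delta\,E\ \prod_{i\le m}\frac{x_p-y_i}{x_p^2-x_i^2}\ \prod_{i\le m}\frac{f_m(x_i)}{f_m(y_i)},\tag{7}$$

$$R_{v'}=-E\ \prod_{i\le m}\frac{(x_i-y_p)(x_p^2-y_i^2)}{(x_i^2-x_p^2)(y_p^2-y_i^2)}\ \prod_{i\le p}\frac{f_p(x_i)}{f_p(y_i)}.\tag{8}$$

Since $E$ has degree $m$, both functions have degree $0$. By (3), sign changes preserve this degree, so the lemma applies to every $h_i$.

On $Z$ we have

$$E=(-1)^{\binom m2}\prod_{i\le m}2x_i.$$

In (7), the factors of the two products become $-1/x_i$ and $(-1)^\delta$ respectively. In (8) with $\delta=0$, they become $1/x_i$ and $1$. Thus, on $Z$,

$$R_v=(-1)^{\binom p2+\delta p}\,2^{p-1},\qquad R_{v'}=(-1)^{\binom m2+1}\,2^{p-1}\quad\text{(the latter for }\delta=0).$$

Each $s_\epsilon$ preserves $Z$, and $\chi(s_\epsilon)=(\epsilon_1\cdots\epsilon_p)^\delta$. So (3) gives, on $Z$,

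$$R_{s_\epsilon v}=(\epsilon_1\cdots\epsilon_p)^\delta R_v,\qquad R_{s_\epsilon v'}=R_{v'}\quad\text{(the latter for }\delta=0).$$

**The count.** The group $W_K$ acts by signed permutations of each block. The number of sign changes must be even in the first block, and also in the second if $\delta=0$. This parity restriction has no effect on the orbit of a block containing a zero.

Consequently $s_\epsilon v$ lies in $W_Kh_1$ when $\epsilon_1\cdots\epsilon_p=1$, and in $W_Kh_2$ otherwise. Each of these two distinct orbits has $2^{p-1}$ survivors, so

$$c(h_1)=(-1)^{\binom p2+\delta p}\,2^{2p-2},\qquad c(h_2)=(-1)^\delta c(h_1).$$

For the remaining orbits there are three cases.

- If $\delta=1$, then $W_Kh_3$ has no survivors, so $c(h_3)=0$.
- If $\delta=0$ and $q>p$, all $2^p$ points $s_\epsilon v'$ lie in $W_Kh_3$. Hence $c(h_3)=(-1)^{\binom m2+1}2^{2p-1}$.
- If $\delta=0$ and $q=p$, they lie in $W_Kh_3$ or $W_Kh_4$ according to the sign of $\epsilon_1\cdots\epsilon_p$. Hence $c(h_3)=c(h_4)=(-1)^{\binom m2+1}2^{2p-2}$.

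Finally, modulo $2$ we have $\binom p2\equiv\lfloor p/2\rfloor$ and $\binom p2+p\equiv\binom m2+1\equiv\lceil p/2\rceil$. This proves (d) and (e), and completes the proof of the theorem. ∎

## 6. The sign in the orthogonal cases

This section is not part of the proof. The comparison is with the arXiv version of [7].

Equation (3.5) of [7] rewrites (1) with the prefactor $(-1)^{N+|S_0|}$. The final evaluations in Sections 5 and 7 of that paper include $(-1)^N$ but omit $(-1)^{|S_0|}$. For every nonzero entry of (a)–(c), $|S_0|$ is even. For every nonzero entry of (d) and (e), $|S_0|\equiv p-1\pmod2$. Restoring this factor turns the values of [7] into exactly those of our theorem.

The smallest affected case can be checked directly from (1). Take $SO_e(4,3)$ and $h=h_1=(2,1\mid1)$. Then

$$N=8,\qquad S_0=\{x_2-y_1\},\qquad S_1=\{x_1-y_1,\ x_2\},$$

$$P_M=1,\qquad P_K(\lambda)=2\lambda_3(\lambda_1^2-\lambda_2^2).$$

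The left side of (1) is a third difference of a cubic, so it equals the corresponding third derivative:

$$c(h)=-(\partial_2-\partial_3)(\partial_1-\partial_3)\,\partial_2\,\bigl[2\lambda_3(\lambda_1^2-\lambda_2^2)\bigr]=-4.$$

This agrees with (d), whereas the table in [7] gives $+4$.
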